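\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\inc}{\operatorname{inc}}
\newcommand{\shad}{\operatorname{Sh}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\bd}{\partial}
\newcommand{\T}{\mathsf T}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\title{\bfseries Laplacian Eigenvalue Sums of Uniform Families:\\
Counterexamples to Shifted Extremality\\ and the Asymptotic Maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
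\maketitle

\begin{abstract}
Let $S_q(r,f)$ be the maximum, over all $q$-uniform families with $f$
facets, of the sum of the $r$ largest eigenvalues of the simplicial
up-Laplacian. For graphs, the recently proved Brouwer inequality says
that this maximum is always attained by a shifted family. We show that
this is false in every uniformity $q\ge3$: for infinitely many $r$,
some family has a larger eigenvalue sum than every shifted family of
the same size. We then determine $S_q(r,f)$ asymptotically, for every
$q$ and uniformly in $f$, and prove that shifted families attain the
first two terms of the formula. There are $q$ ranges of $f$, in which
the leading term is $tf$ for $t=q,q-1,\ldots,1$. The upper bounds
include $q-1$ Brouwer-type inequalities
\[
 \lambda_1+\cdots+\lambda_r\le tf+\frac{(t!)^{1/t}}{t+1}\,r^{1+1/t}
 +O_q\bigl(r^{1+1/(t+1)}\bigr)\qquad(1\le t\le q-1),
\]
each with the best possible coefficient of $r^{1+1/t}$. The
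counterexamples come from a sign change in the resolvent of a graph
Laplacian. The upper bounds replace a spectral projection by a set of
ridges and then apply the Kruskal--Katona theorem on two scales.
\end{abstract}

\section{Introduction}\label{sec:introduction}
Fix an integer $q\ge2$. All vertices are positive integers, and
$[m]=\{1,\ldots,m\}$. A \emph{$q$-uniform family} is a finite set $F$
of $q$-element sets, its \emph{facets}. The $(q-1)$-element subsets of
a $q$-set are its \emph{ridges}. Let $B_F$ be the signed boundary
matrix from facets to ridges, and put $L_F^+=B_FB_F^{\T}$ and
$M_F=B_F^{\T}B_F$. These two matrices have the same nonzero
eigenvalues. We list them as $\lambda_1(F)\ge\lambda_2(F)\ge\cdots$,
continue the list with zeros, and write
$s_r(F)=\lambda_1(F)+\cdots+\lambda_r(F)$. For a vertex or a ridge
$\rho$, let $d_F(\rho)$ count the facets containing $\rho$, and put
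\[
 D_r(F)=\sum_v\min\{d_F(v),r\},
\]
the sum being over the vertices. A family is \emph{shifted} if it is
closed under replacing a vertex of a member by a smaller vertex
outside that member. Duval and Reiner proved that
\begin{equation}\label{eq:shifted-spectrum}
 s_r(F)=D_r(F)\qquad\text{for every shifted $F$ and every $r\ge1$}
\end{equation}
\cite[Theorem~1.1]{DR}.

Shifted graphs are the threshold graphs, and two theorems express
their extremality. The first is the inequality $s_r\le D_r$,
conjectured by Grone and Merris \cite{GM} and proved by Bai
\cite{Bai}. It fixes the degree sequence. The second is the inequality
$s_r(F)\le|F|+\binom{r+1}2$, conjectured by Brouwer \cite{BH} and
proved by Kothari and Tudose \cite{KT}. It fixes only the number of
edges. Helmberg and Trevisan \cite{HT} had shown that Brouwer's
inequality is equivalent to the assertion that threshold graphs
maximize $s_r$ among graphs of given order and size.

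Duval and Reiner conjectured that the first theorem holds in every
uniformity \cite[Conjecture~1.2]{DR}. Huang \cite{Huang} and,
independently, Zhang, Song, and Fan \cite{ZSF} found counterexamples
for all $q\ge3$, and Huang proved that $r=1,2,3,4$ are the only
indices at which the inequality always holds. Gupta \cite{Gupta}
established the equality clause of the conjecture. These results leave
open the second form of extremality, because they do not compare a
family with shifted families having other degree sequences. To state
the question, put
\[
 S_q(r,f)=\max_{|F|=f}s_r(F),\qquad
 S_q^{\sh}(r,f)=\max_{|F|=f,\ F\text{ shifted}}s_r(F),
\]
where $F$ is $q$-uniform and the number of vertices is unrestricted.
For graphs,
\[
 S_2(r,f)=S_2^{\sh}(r,f)=\min\Bigl\{2f,\ f+\binom{r+1}2\Bigr\}.
\]
We ask whether $S_q=S_q^{\sh}$ for $q\ge3$, and how large $S_q$ is.

Several upper bounds have been proposed or proved. Abebe \cite{Abebe}
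proposed a Brouwer-type inequality in which $|F|$ has coefficient
$q-1$. Lew \cite{Lew} conjectured that
\begin{equation}\label{eq:lew}
 s_r(F)\le|F|+\binom r2+(q-1)r,
\end{equation}
and proved that $s_r(F)\le|F|+\binom{qr}2$. Zhang, Song, and Fan
\cite{ZSF} proved that
$s_r(F)\le\frac q2|F|+\frac{g}{q-1}\binom{r+1}2$, where $g$ is the
number of faces with $q-2$ vertices.

Our first result answers the extremality question in the negative.

\begin{theorem}\label{thm:counterexamples}
Let $q\ge3$. For every sufficiently large integer $m$, there is a
$q$-uniform family $F$ on $m+2$ vertices such that
\[
 s_r(F)>S_q^{\sh}(r,|F|)\qquad\text{for }r=\binom{m-1}{q-1}.
\]
\end{theorem}

In particular, the spectrum of $F$ is not majorized by the spectrum of
any shifted family. Hence no operation that turns a family into a
shifted family of the same size, such as combinatorial or algebraic
shifting \cite{Frankl,Kalai}, can always increase the spectrum in the
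majorization order.

Shifted families are nevertheless extremal up to terms of lower order.
For $x\ge0$, define
\[
 \varphi_t(x)=\frac{(t!)^{1/t}}{t+1}\,x^{1+1/t}\quad(1\le t\le q-1),
 \qquad \varphi_q(x)=0.
\]
Throughout the paper, implied constants depend only on $q$.

\begin{theorem}\label{thm:main}
Let $q\ge2$ and $r,f\ge1$, and let $t$ be the least integer in $[q]$
with $f\ge\varphi_t(r)$. Put $\kappa=0$ if $t=1$, and otherwise define
$\kappa\in(0,r)$ by $\varphi_{t-1}(\kappa)=f$. Then
\[
 S_q(r,f)=tf+\varphi_t(r-\kappa)+O\bigl(r^{1+1/(t+1)}\bigr),
\]
and the same formula holds for $S_q^{\sh}(r,f)$.
\end{theorem}

For two-dimensional complexes, the theorem reads
\[
 S_3(r,f)=\begin{cases}
 3f+O(r^{5/4}),&f<\frac{\sqrt2}3r^{3/2},\\[3pt]
 2f+\frac{\sqrt2}3\bigl(r-\sqrt{2f}\bigr)^{3/2}+O(r^{4/3}),
   &\frac{\sqrt2}3r^{3/2}\le f<\frac12r^2,\\[3pt]
 f+\frac12r^2+O(r^{3/2}),&f\ge\frac12r^2.
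 \end{cases}
\]
The middle range has no counterpart for graphs. Its formula is not
concave in $f$, so it cannot be obtained from inequalities that are
linear in $|F|$. Those inequalities are as follows.

\begin{theorem}\label{thm:inequalities}
Let $1\le t\le q-1$. Every $q$-uniform family $F$ satisfies
\[
 s_r(F)\le t|F|+\varphi_t(r)+O\bigl(r^{1+1/(t+1)}\bigr)\qquad(r\ge1).
\]
The coefficient of $r^{1+1/t}$ in $\varphi_t(r)$ cannot be decreased.
\end{theorem}

For $t=1$, this gives \eqref{eq:lew} up to an error $O(r^{3/2})$. We
do not prove \eqref{eq:lew} itself, and we do not claim that our error
terms are optimal.

The counterexamples consist of a complete family and two further
vertices. As in Huang's core reduction \cite{Huang}, their eigenvalues
are governed by a sum of orthogonal projections in a metric that
depends on the eigenvalue. We make the angle between two of these
projections vary in the direction that increases the eigenvalue sum.
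This can be done with so few extra facets that the best shifted
competitor can be determined. For the upper bounds, we compare
$s_r(F)$ with the number of incidences between $F$ and a set of about
$r$ ridges. The resulting counting problem is related to the partial
shadows of Bollob\'as and Eccles \cite{BE}; see also Chao and Yu
\cite{CY}. Our version is monotone under compression, which reduces it
to the Kruskal--Katona theorem.

Section~\ref{sec:preliminaries} collects the matrix and set-theoretic
tools. Section~\ref{sec:counterexamples} proves
Theorem~\ref{thm:counterexamples}. Section~\ref{sec:projection} passes
from spectral projections to incidences.
Section~\ref{sec:extremal} estimates the incidences and proves
Theorems~\ref{thm:main} and~\ref{thm:inequalities}.

\section{Preliminaries and Compression}\label{sec:preliminaries}
For $\sigma=\{\sigma_1<\cdots<\sigma_j\}$, write
$e_\sigma=e_{\sigma_1}\wedge\cdots\wedge e_{\sigma_j}$ and
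$\bd e_\sigma=\sum_i(-1)^{i-1}e_{\sigma\setminus\{\sigma_i\}}$. The
vectors $e_\sigma$ are orthonormal, and $\R^H$ denotes the span of
those with $\sigma\in H$. On the exterior algebra of $\R^Q$, where
$|Q|=m$, we have
\begin{equation}\label{eq:cartan}
 \bd^2=0,\qquad \bd\bd^*+\bd^*\bd=mI,
\end{equation}
and the image of $\bd^*$ in degree $q$ has dimension
$\binom{m-1}{q-1}$ \cite[Section~3]{DR}.

By Fan's maximum principle \cite{Fan},
\begin{equation}\label{eq:fan}
 s_r(F)=\max_P\tr(PL_F^+)=\max_P\sum_{\sigma\in F}\norm{P\bd e_\sigma}^2,
\end{equation}
where $P$ ranges over the orthogonal projections of rank at most $r$.
For a $(q-1)$-uniform family $H$, put
\[
 \inc(F,H)=\sum_{\rho\in H}d_F(\rho).
\]
The diagonal entries of $L_F^+$ are the ridge degrees. Taking a
coordinate projection in \eqref{eq:fan} therefore gives
\begin{equation}\label{eq:schur}
 s_r(F)\ge\inc(F,H)\qquad\text{whenever }|H|\le r.
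\end{equation}

The shadow $\shad G$ of a $j$-uniform family $G$ consists of the
$(j-1)$-subsets of its members. We use Lov\'asz's form of the
Kruskal--Katona theorem \cite[Problem~13.31]{Lovasz}; a short proof,
including the equality case, is given in \cite{Keevash}.

\begin{lemma}\label{lem:lovasz}
Let $G$ be $j$-uniform, where $j\ge2$, and let $|G|=\binom xj$ for a
real number $x\ge j$. Then $|\shad G|\ge\binom x{j-1}$. If $x$ is an
integer and equality holds, then $G$ consists of all $j$-subsets of an
$x$-element set.
\end{lemma}

The next lemma is an application of the usual compression operators
\cite{Frankl}.

\begin{lemma}\label{lem:compression}
Let $F$ be $q$-uniform and let $H$ be $(q-1)$-uniform. There are
shifted families $F'$ and $H'$ of the same uniformities and sizes with
$\inc(F',H')\ge\inc(F,H)$.
\end{lemma}

\begin{proof}
Fix $i<j$. The transposition $(i\,j)$ partitions sets into orbits of
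size one or two. If a family contains $\alpha\cup\{j\}$ but not
$\alpha\cup\{i\}$, where $i,j\notin\alpha$, replace the first set by
the second. Do this in both families, and consider one orbit of
$q$-sets and one orbit of $(q-1)$-sets. If either orbit has size one,
then all or none of the possible inclusions between them hold, so
their contribution to $\inc(F,H)$ is unchanged. Otherwise the orbits
are $\{\alpha\cup\{i\},\alpha\cup\{j\}\}$ and
$\{\beta\cup\{i\},\beta\cup\{j\}\}$. An inclusion then requires
$\beta\subset\alpha$ and the same choice of $i$ or $j$, and the
replacement does not decrease the number of such inclusions. Each
nontrivial step lowers the sum of all vertices of all members, so the
process ends with two shifted families.
\end{proof}

For a nonnegative function $g$ with finite support, write
$\norm g_j=(\sum g^j)^{1/j}$. The functional form of the
Loomis--Whitney inequality \cite{LW,Finner} states that, for $d\ge2$,
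\[
 \sum_{v_1,\ldots,v_d}\ \prod_{i=1}^d
 g_i(v_1,\ldots,\widehat{v_i},\ldots,v_d)\le\prod_{i=1}^d\norm{g_i}_{d-1}.
\]

\begin{lemma}\label{lem:loomis-whitney}
Let $2\le d\le q$, and let $g_1,\ldots,g_d$ be nonnegative, finitely
supported functions on $(q-1)$-sets. Then
\[
 \sum_\sigma\ \sum_{(\rho^1,\ldots,\rho^d)}\ \prod_{i=1}^dg_i(\rho^i)
 \le(q!)^2\prod_{i=1}^d\norm{g_i}_{d-1},
\]
where $\sigma$ ranges over all $q$-sets and the inner sum is over the
ordered $d$-tuples of distinct ridges of $\sigma$.
\end{lemma}

\begin{proof}
Write $\rho^i=\sigma\setminus\{v_i\}$ and
$R=\sigma\setminus\{v_1,\ldots,v_d\}$. For a fixed $(q-d)$-set $R$,
let $g_i^R$ send a tuple of $d-1$ vertices to the value of $g_i$ on
its union with $R$, and to zero if this union has fewer than $q-1$
elements. Put $a_{i,R}=\norm{g_i^R}_{d-1}$. By the Loomis--Whitney and
H\"older inequalities, the sum in the lemma is at most
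\[
 \sum_R\prod_ia_{i,R}
 \le\prod_i\Bigl(\sum_Ra_{i,R}^d\Bigr)^{1/d}
 \le\prod_i\Bigl(\sum_Ra_{i,R}^{d-1}\Bigr)^{1/(d-1)}.
\]
Finally, $\sum_Ra_{i,R}^{d-1}\le(q-1)!\,\norm{g_i}_{d-1}^{d-1}$ and
$d/(d-1)\le2$.
\end{proof}

\section{Counterexamples}\label{sec:counterexamples}
Throughout this section, $q\ge3$. We first bound the shifted families
that are slightly larger than a complete family.

\begin{lemma}\label{lem:shifted-bound}
Let $b\ge1$ and $m\ge2q^2b^2$ be integers, and put
$r=\binom{m-1}{q-1}$. Then
\[
 S_q^{\sh}\Bigl(r,\binom mq+b\Bigr)\le rm+b.
\]
\end{lemma}

\begin{proof}
Let $F$ be shifted with $\binom mq+b$ facets, and put
$X=\sum_v\max\{d_F(v)-r,0\}$. Since $q\binom mq=rm$,
equation~\eqref{eq:shifted-spectrum} gives $s_r(F)=rm+qb-X$. Suppose,
for a contradiction, that $X<(q-1)b$.

Let $H=\{\sigma\setminus\{1\}:1\in\sigma\in F\}$, and put
$H_s=\{\rho\in H:\min\rho>s\}$ for $s\ge1$. For $1\le s\le m-q+1$,
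define
\[
 y_s=|H_s|-\binom{m-s}{q-1}.
\]
Write $y=y_1$. Then $y=d_F(1)-r<(q-1)b$.

Adjoining $s+1$ to a member of $\shad H_{s+1}$ gives a member of
$H_s\setminus H_{s+1}$. Hence, for $1\le s\le m-q$,
\begin{equation}\label{eq:shadow-recursion}
 y_s\ge y_{s+1}+|\shad H_{s+1}|-\binom{m-s-1}{q-2}.
\end{equation}
By Lemma~\ref{lem:lovasz}, $y_{s+1}\ge0$ implies $y_s\ge y_{s+1}$, and
the inequality is strict if $y_{s+1}>0$. Thus the sequence $(y_s)$
consists of strictly decreasing positive terms, followed by zeros,
followed by negative terms; any of the three parts may be empty.

If $H_{m-q+2}$ were nonempty, then $H_{m-q+1}$ would contain both
$\{m-q+2,\ldots,m\}$ and $\{m-q+3,\ldots,m+1\}$. This would give
$y_{m-q+1}\ge1$ and $y\ge m-q+1$, which is impossible. Every facet has
the form $\{s\}\cup\rho$ with $\rho\in H_s$, so
\[
 \binom mq+b\le\sum_{s=1}^{m-q+1}|H_s|=\binom mq+\sum_sy_s.
\]
It follows that $y\ge1$. There are at most $y$ positive terms, with
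sum at most $y^2$, and hence at most $y^2$ negative terms. The
hypothesis on $m$ gives
\begin{equation}\label{eq:m-large}
 m\ge2y^2+2q\ge y^2+y+q+1.
\end{equation}
Therefore $y_s=y_{s+1}=0$ for some $s$. By
\eqref{eq:shadow-recursion} and the equality case of
Lemma~\ref{lem:lovasz}, $H_{s+1}$ is a complete family on $m-s-1$
vertices. As $F$ is shifted, these vertices are $s+2,\ldots,m$.
Consequently, $H$ consists of all $(q-1)$-subsets of $\{2,\ldots,m\}$
and exactly $y$ further sets.

Each of the further sets $\rho$ has $\max\rho>m$. Lowering its least
element gives $\min\rho-1$ further sets, counting $\rho$ itself, so
$\min\rho-1\le y$. Let $a$ be the number of facets not contained in
$[m]$. Each is obtained from a further set $\rho$ by adjoining a
vertex smaller than $\min\rho$. Thus $a\le y^2$. Exactly $a-b$ of the
$q$-subsets of $[m]$ are missing from $F$; in particular, $a\ge b$.

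Let $\sigma=\{\sigma_1<\cdots<\sigma_q\}$ be a facet with
$\sigma_q>m$. The sets $[q-2]\cup\{v,\sigma_q\}$ with
$q-1\le v\le\sigma_{q-1}$ are facets, so $\sigma_{q-1}\le q-2+a$. If
instead $\sigma\subseteq[m]$ is missing, then so are the sets
$\{v,m-q+2,\ldots,m\}$ with $\sigma_1\le v\le m-q+1$. By
\eqref{eq:m-large},
\[
 \sigma_1\ge m-q+2-(a-b)>q-2+a.
\]
Hence no vertex of $[q-2+a]$ lies in a missing set, and each of the
$a$ facets not contained in $[m]$ has $q-1$ vertices in $[q-2+a]$. We
obtain
\[
 X\ge\sum_{v\le q-2+a}\bigl(d_F(v)-r\bigr)=(q-1)a\ge(q-1)b,
\]
a contradiction.
\end{proof}

Let $Q=[m]$, choose two vertices $u_1,u_2\notin Q$ and two families
$H_1,H_2\subseteq\binom Q{q-1}$, and put
\begin{equation}\label{eq:family}
 F=\binom Qq\cup\{\rho\cup\{u_1\}:\rho\in H_1\}
            \cup\{\rho\cup\{u_2\}:\rho\in H_2\}.
\end{equation}
Write $C=\bd\bd^*$ on $\bigwedge^{q-1}\R^Q$. For $x>0$, let $\Pi_i(x)$
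be the projection onto $\R^{H_i}$ that is orthogonal for the inner
product $\ip\phi\psi_x=\ip\phi{(C+xI)\psi}$. The following lemma is a
special case of the reduction in \cite[Sections~2 and~4]{Huang}. We
include a direct proof of the part that we need.

\begin{lemma}\label{lem:eigenvectors}
For $x>0$, the multiplicity of $m+x$ as an eigenvalue of $M_F$ is at
least the multiplicity of $x$ as an eigenvalue of $\Pi_1(x)+\Pi_2(x)$.
The multiplicity of $m$ is at least $\binom{m-1}{q-1}-|H_1\cup H_2|$.
\end{lemma}

\begin{proof}
Orient the facet $\rho\cup\{u_i\}$ as $e_{u_i}\wedge e_\rho$. Its
boundary is $e_\rho-e_{u_i}\wedge\bd e_\rho$. Below, $\bd^*$ always
denotes the adjoint on $\bigwedge\R^Q$. Suppose that
$\phi_1+\phi_2=x\phi$, where $\phi_i=\Pi_i(x)\phi$, and put
\[
 c=\bd^*\phi+e_{u_1}\wedge\phi_1+e_{u_2}\wedge\phi_2.
\]
The linear map $\phi\mapsto c$ is injective, and
\[
 \bd c=(C+xI)\phi-e_{u_1}\wedge\bd\phi_1-e_{u_2}\wedge\bd\phi_2.
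\]
By \eqref{eq:cartan}, the part of $M_Fc$ on $\binom Qq$ is
$\bd^*(C+xI)\phi=(m+x)\bd^*\phi$. For $\rho\in H_i$, the definition of
$\Pi_i(x)$ gives $((C+xI)\phi)_\rho=((C+xI)\phi_i)_\rho$. The
coordinate of $M_Fc$ at $\rho\cup\{u_i\}$ is therefore
\[
 \bigl((C+xI)\phi_i\bigr)_\rho+(\bd^*\bd\phi_i)_\rho=(m+x)(\phi_i)_\rho.
\]
This proves the first assertion. For the second, every $c\in\im\bd^*$
of degree $q$ whose boundary vanishes on $H_1\cup H_2$ satisfies
$M_Fc=mc$.
\end{proof}

For $k\ge1$, define a graph $G_k$ as follows. Join two vertices
$v_1,v_2$ by a path of length five. Take five new disjoint sets
$V_1,\ldots,V_5$ of size $k$, and add all edges between consecutive
terms of the sequence
\[
 \{v_1\},\ V_1,\ V_2,\ V_3,\ V_4,\ V_5,\ \{v_2\}.
\]
Finally, add two isolated vertices $w_1,w_2$. The graph has $5k+8$
vertices and $4k^2+2k+5$ edges. Its maximum degree is at most $2k$, so
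its Laplacian $L$ satisfies $\norm L\le4k$. Put
$\beta_i=e_{v_i}-e_{w_i}$ and, for $z>4k$,
\[
 g(z)=\beta_1^{\T}(zI-L)^{-1}\beta_2,\qquad
 h(z)=\beta_1^{\T}(zI-L)^{-1}\beta_1=\beta_2^{\T}(zI-L)^{-1}\beta_2.
\]
The two expressions for $h$ agree by the symmetry of $G_k$. Set
$\gamma(z)=|g(z)|/(1-h(z))$.

\begin{lemma}\label{lem:resolvent}
If $k\to\infty$ and $z/k^5\to11/10$, then eventually
$0<\gamma(z)<1$ and $\gamma'(z)>0$.
\end{lemma}

\begin{proof}
Since $w_1$ and $w_2$ are isolated,
$g(z)=\sum_{n\ge0}(L^n)_{v_1v_2}z^{-n-1}$. From $v_1$ to $v_2$ there
is no walk of length less than five, one walk of length five, and
$k^5$ walks of length six. The degrees along the short path sum to
$2k+10$. Expanding $L$ as the degree matrix minus the adjacency
matrix, we find
\[
 (L^n)_{v_1v_2}=0\quad(n<5),\qquad (L^5)_{v_1v_2}=-1,\qquad
 (L^6)_{v_1v_2}=k^5-2k-10.
\]
Hence $g(z)=-z^{-6}G(z)$, where
\[
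 G(z)=1-\frac{k^5-2k-10}z-\sum_{n\ge7}(L^n)_{v_1v_2}\,z^{5-n}.
\]
As $|(L^n)_{v_1v_2}|\le(4k)^n$, the last sum is $O(k^{-3})$, and so is
$z$ times its derivative. Therefore $G(z)\to1/11$ and
$zG'(z)\to10/11$. Moreover, $h(z)=O(z^{-1})$ and $h'(z)=O(z^{-2})$. It
follows that $\gamma(z)$ is eventually positive, that $\gamma(z)\to0$,
and that
\[
 \frac{z\gamma'(z)}{\gamma(z)}
 =-6+\frac{zG'(z)}{G(z)}+\frac{zh'(z)}{1-h(z)}\longrightarrow4.
 \qedhere
\]
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{thm:counterexamples}}}]
Put $k=\lfloor(10m/11)^{1/5}\rfloor$. For large $m$, we may place
$G_k$ on a subset of $Q$ and choose a set $T\subseteq Q$ of $q-3$
other vertices. Define
\[
 K=\{T\cup\eta:\eta\in E(G_k)\},\qquad
 H_i=K\cup\bigl\{T\cup\{v_i,w_i\}\bigr\}\quad(i=1,2),
\]
and let $F$ be given by \eqref{eq:family}. Then
$|F|=\binom mq+b$, where $b=2|K|+2=O(m^{2/5})$. In particular,
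$m\ge2q^2b^2$ for large $m$.

Let $B$ be an oriented incidence matrix of $G_k$, so that
$L=BB^{\T}$, and put $\beta=[\beta_1\ \beta_2]$ and
$\widehat B=[B\ \beta]$. Place the vertices of $T$ first in each
orientation. The compression of $\bd^*\bd$ to $\R^{H_1\cup H_2}$ is
then $(q-3)I+\widehat B^{\T}\widehat B$. By \eqref{eq:cartan}, the
Gram matrix of $\ip\cdot\cdot_x$ on this space is
\[
 zI-\widehat B^{\T}\widehat B,\qquad z=z(x)=m-q+3+x.
\]
Since $I+B(zI-B^{\T}B)^{-1}B^{\T}=z(zI-L)^{-1}$, the Schur complement
of the block indexed by $K$ equals
\[
 zI-z\beta^{\T}(zI-L)^{-1}\beta
 =z\begin{pmatrix}1-h(z)&-g(z)\\-g(z)&1-h(z)\end{pmatrix}.
\]
Both projections $\Pi_i(x)$ fix $\R^K$. On its orthogonal complement
in $\R^{H_1\cup H_2}$, taken with respect to $\ip\cdot\cdot_x$, they
are projections onto two lines. The displayed matrix shows that the
cosine of the angle between these lines is $\gamma(z)$. Thus
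$\Pi_1(x)+\Pi_2(x)$ has the eigenvalue $2$ with multiplicity $|K|$,
and the eigenvalues $1\pm\gamma(z(x))$.

We have $z(x)/k^5\to11/10$ uniformly for $0\le x\le2$. By
Lemma~\ref{lem:resolvent}, for large $m$ the function
$x\mapsto\gamma(z(x))$ is strictly increasing on $[0,2]$ and takes
values in $(0,1)$. The intermediate value theorem gives numbers
$0<x_-<1<x_+<2$ with $x_\pm=1\pm\gamma(z(x_\pm))$. Consequently,
\[
 x_++x_-=2+\gamma(z(x_+))-\gamma(z(x_-))>2.
\]
By Lemma~\ref{lem:eigenvectors}, $M_F$ has $|K|$ eigenvalues equal to
$m+2$, the eigenvalues $m+x_+$ and $m+x_-$, and $r-|K|-2$ eigenvalues
equal to $m$. Together with Lemma~\ref{lem:shifted-bound}, this gives
\[
 s_r(F)\ge rm+2|K|+x_++x_->rm+b\ge S_q^{\sh}(r,|F|).\qedhere
\]
\end{proof}

The same families satisfy $s_\ell(F)>\ell m+b=D_\ell(F)$ for
$\ell=|K|+2$. Here $\lambda_\ell(F)>m$ and $\ell=O(m^{2/5})$. The
Duval--Reiner inequality can therefore fail even when
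$\lambda_\ell(F)$ is much larger than $\ell^2$.

\section{Projection Estimates}\label{sec:projection}
The off-diagonal entries of a spectral projection can be large in
total when $F$ has many facets. The next lemma removes them at a cost
that does not depend on $|F|$.

\begin{lemma}\label{lem:transfer}
Let $F$ be $q$-uniform, let $1\le t\le q-1$, and let $r\ge1$. Put
$r'=\lceil r+2q^2r^{1-1/(2t)}\rceil$. There are a subfamily
$F_1\subseteq F$ and a $(q-1)$-uniform family $H$ with $|H|=r'$ such
that
\[
 s_r(F)\le\inc(F_1,H)+\bigl(t-\tfrac12\bigr)|F\setminus F_1|
 +O\bigl(r^{1+1/(t+1)}\bigr).
\]
\end{lemma}

\begin{proof}
Let $P$ attain the maximum in \eqref{eq:fan}, and put
$p_\rho=P_{\rho\rho}$. Since $P$ is an orthogonal projection of rank
at most $r$,
\begin{equation}\label{eq:projection-identities}
 \sum_\rho p_\rho\le r,\qquad
 \sum_{\eta\ne\rho}P_{\rho\eta}^2=p_\rho(1-p_\rho),\qquad
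 |P_{\rho\eta}|\le\sqrt{p_\rho p_\eta}.
\end{equation}
Call a ridge \emph{heavy} if $p_\rho\ge1/(2q^2)$, and \emph{light}
otherwise. There are at most $2q^2r$ heavy ridges. Put
$\varepsilon=r^{-1/(2t)}$ and
\[
 w_\rho=\begin{cases}
 p_\rho+\varepsilon(1-p_\rho),&\rho\text{ heavy},\\
 p_\rho,&\rho\text{ light}.
 \end{cases}
\]
Then $0\le w_\rho\le1$ and $\sum_\rho w_\rho\le r'$.

For every facet $\sigma$,
\[
 \norm{P\bd e_\sigma}^2\le\sum_\rho p_\rho
 +2\sum_{\{\rho,\eta\}}|P_{\rho\eta}|,
\]
where the sums run over the ridges of $\sigma$ and over their
unordered pairs. If a pair contains a heavy ridge, assign it to one
such ridge $\rho$. When $p_\rho=1$, the entry $P_{\rho\eta}$ vanishes.
Otherwise,
\[
 2|P_{\rho\eta}|\le\frac{\varepsilon(1-p_\rho)}q
 +\frac{qP_{\rho\eta}^2}{\varepsilon(1-p_\rho)}.
\]
Let $E_\sigma$ be the sum of the last terms over the assigned pairs.
Let $R_\sigma$ be the sum of $\sqrt{p_\rho p_\eta}$ over the ordered
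pairs of distinct light ridges of $\sigma$. Each ridge receives fewer
than $q$ pairs, so
\begin{equation}\label{eq:facet-bound}
 \norm{P\bd e_\sigma}^2\le\sum_{\rho\subset\sigma}w_\rho+E_\sigma+R_\sigma.
\end{equation}
Two distinct ridges lie in at most one common facet. Hence
\eqref{eq:projection-identities} gives
\[
 \sum_{\sigma\in F}E_\sigma\le\frac{qr}\varepsilon
 =qr^{1+1/(2t)}\le qr^{1+1/(t+1)}.
\]

Let $F_1$ consist of the facets with at least $t$ heavy ridges. For
any facet, the light ridges contribute
\[
 \sum_{\rho\text{ light}}w_\rho+R_\sigma
 =\Bigl(\sum_{\rho\text{ light}}\sqrt{p_\rho}\Bigr)^2\le\frac12
\]
to \eqref{eq:facet-bound}. Thus
$\norm{P\bd e_\sigma}^2\le t-\frac12+E_\sigma$ for
$\sigma\in F\setminus F_1$.

If $t=q-1$, then $R_\sigma=0$ for all $\sigma\in F_1$. If $t\le q-2$,
apply Lemma~\ref{lem:loomis-whitney} with $d=t+2$. Take
$g_1=\cdots=g_t$ to be the indicator of the heavy ridges, and take
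$g_{t+1}(\rho)=g_{t+2}(\rho)=\sqrt{p_\rho}$. Since
$\sum_\rho p_\rho^{(t+1)/2}\le r$, all $t+2$ norms are
$O(r^{1/(t+1)})$. Therefore
\[
 \sum_{\sigma\in F_1}R_\sigma=O\bigl(r^{1+1/(t+1)}\bigr).
\]
Finally, let $H$ consist of $r'$ sets of size $q-1$ having the largest
degrees in $F_1$. The bounds on $w$ give
\[
 \sum_{\sigma\in F_1}\sum_{\rho\subset\sigma}w_\rho
 =\sum_\rho w_\rho d_{F_1}(\rho)\le\inc(F_1,H).
\]
Summing \eqref{eq:facet-bound} over $F$ completes the proof.
\end{proof}

\section{Extremal Values}\label{sec:extremal}

\subsection{Incidence Estimates}
Let $H$ be a $(q-1)$-uniform family. For a $q$-set $\sigma$, let
$\mu(\sigma)$ count the ridges of $\sigma$ that belong to $H$. For
$1\le s\le q-1$, put
\[
 N_s(H)=|\{\sigma:\mu(\sigma)\ge s+1\}|.
\]
These numbers are finite, since a $q$-set is the union of any two of
its ridges. We write $\rho=\{\rho_1<\cdots<\rho_{q-1}\}$ and set
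$\rho_0=0$. Each function $\varphi_s$ is convex and vanishes at zero,
so it is superadditive.

We shall use the following consequence of Lemma~\ref{lem:lovasz}. If
$G$ is a family of $s$-subsets of $\{a+1,a+2,\ldots\}$ that is shifted
within this ground set, then
\begin{equation}\label{eq:cliques}
 \sum_{\eta\in G}(\min\eta-a-1)\le\varphi_s(|G|).
\end{equation}
Indeed, the left side counts the sets $\{v\}\cup\eta$ with $\eta\in G$
and $a<v<\min\eta$, and the shadow of these sets lies in $G$. If they
exist, write their number as $\binom x{s+1}$ with $x\ge s+1$. Then
$|G|\ge\binom xs\ge(x-s)^s/s!$, and hence
$\binom x{s+1}=\binom xs\frac{x-s}{s+1}\le\varphi_s(|G|)$.

\begin{lemma}\label{lem:one-scale}
If $H$ is shifted and $1\le s\le q-1$, then
\begin{equation}\label{eq:gap-formula}
 N_s(H)=\sum_{\rho\in H}(\rho_{q-s}-\rho_{q-s-1}-1)\le\varphi_s(|H|).
\end{equation}
\end{lemma}

\begin{proof}
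Let $\sigma=\{\sigma_1<\cdots<\sigma_q\}$. If
$\sigma\setminus\{\sigma_i\}\in H$ and $i<q$, then
$\sigma\setminus\{\sigma_{i+1}\}\in H$. Thus $\mu(\sigma)\ge s+1$
exactly when $\sigma\setminus\{\sigma_{q-s}\}\in H$. Such sets
$\sigma$ arise by inserting a vertex between $\rho_{q-s-1}$ and
$\rho_{q-s}$ in some $\rho\in H$, which proves the identity.

Now group the members of $H$ by their $q-s-1$ smallest elements. In
each group, the sets formed by the remaining $s$ elements are a
shifted family above $a=\rho_{q-s-1}$. Apply \eqref{eq:cliques} to
each group, and use superadditivity.
\end{proof}

The next lemma shows that, up to lower-order terms, a member of $H$
can serve for $N_t(H)$ or for $N_{t-1}(H)$, but not for both.

\begin{lemma}\label{lem:two-scales}
Let $2\le t\le q-1$, let $H$ be shifted with $|H|=n\ge1$, and put
$\Theta=\lceil n^{t/(t^2-1)}\rceil$. There is $u\in[0,n]$ such that
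\[
 N_t(H)\le\varphi_t(n-u)+O\bigl(n^{1+1/(t+1)}\bigr),\qquad
 N_{t-1}(H)\le\varphi_{t-1}(u)+n\Theta.
\]
\end{lemma}

\begin{proof}
Put $H''=\{\rho\in H:\rho_{q-t+1}>\Theta\}$, $H'=H\setminus H''$, and
$u=|H''|$. The family $H'$ is shifted.

We claim that $\rho_{q-t}=O(n^{1/(t+1)})$ for every $\rho\in H''$.
Since $H$ is shifted, $\rho_{q-t}\le n+q$, so we may assume that $n$
is large. Put $\theta=\lfloor\Theta/2\rfloor$ and
$y=\min\{\rho_{q-t},\theta\}$. By shiftedness, $H$ contains every set
\[
 [q-t-1]\cup\{v\}\cup Z,\qquad q-t\le v\le y,\quad
 Z\in\binom{\{\theta+1,\ldots,2\theta\}}{t-1}.
\]
Hence $(y-q)\binom\theta{t-1}\le n$, and
$y=O(1+n/\Theta^{t-1})=O(n^{1/(t+1)})$. Since $t/(t^2-1)>1/(t+1)$, we
have $y<\theta$ for large $n$. Thus $y=\rho_{q-t}$, and the claim
follows. Applying \eqref{eq:gap-formula} to $H$ and to $H'$, we obtain
\[
 N_t(H)\le N_t(H')+\sum_{\rho\in H''}\rho_{q-t}
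 \le\varphi_t(n-u)+O\bigl(n^{1+1/(t+1)}\bigr).
\]

For the second bound, use \eqref{eq:gap-formula} with $s=t-1$. A
member of $H'$ contributes at most $\Theta$. Group the members of
$H''$ by their $q-t$ smallest elements, and put
$a=\max\{\Theta,\rho_{q-t}\}$ in each group. The remaining $t-1$
elements form a shifted family above $a$, and
\[
 \rho_{q-t+1}-\rho_{q-t}-1\le(\rho_{q-t+1}-a-1)+\Theta.
\]
By \eqref{eq:cliques} and superadditivity, $H''$ contributes at most
$\varphi_{t-1}(u)+u\Theta$.
\end{proof}

\begin{lemma}\label{lem:construction}
Let $1\le s\le q-1$ and let $x\ge0$ be real. There is a
$(q-1)$-uniform family $H$ with $|H|\le x$ and
\[
 \varphi_s(x)-O(x+1)\le N_s(H)\le\varphi_s(x).
\]
\end{lemma}

\begin{proof}
Choose disjoint sets $T,Y$ with $|T|=q-1-s$ and
$|Y|=y=\lfloor(s!\,x)^{1/s}\rfloor$, and put
$H=\{T\cup Z:Z\in\binom Ys\}$. Then $|H|\le y^s/s!\le x$, and
$N_s(H)=\binom y{s+1}$. This number lies between
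$y^{s+1}/(s+1)!-O(y^s)$ and $y^{s+1}/(s+1)!$, which gives both bounds.
\end{proof}

\subsection{The Main Theorems}
For $1\le t\le q-1$, put $\mathcal E=r^{1+1/(t+1)}$. The integer $r'$
in Lemma~\ref{lem:transfer} satisfies $r\le r'=O(r)$ and
$r'-r=O(r^{1-1/(2t)})$. Since $\varphi_t'(x)=O(r^{1/t})$ on $[0,r']$,
we have
\begin{equation}\label{eq:lipschitz}
 \varphi_t(x+\delta)\le\varphi_t(x)+O(\mathcal E)
 \qquad\text{if }0\le x\le r\text{ and }
 0\le\delta=O\bigl(r^{1-1/t+1/(t+1)}\bigr).
\end{equation}
This applies to $\delta=r'-r$, because $1/t-1/(t+1)\le1/(2t)$.

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{thm:inequalities}}}]
Put $f=|F|$. Apply Lemma~\ref{lem:transfer}, and then apply
Lemma~\ref{lem:compression} to the pair $(F_1,H)$. We obtain a shifted
family $H$ of size $r'$ and a $q$-uniform family $F_2$ with
$|F_2|\le f$ such that
\[
 s_r(F)-tf\le\sum_{\sigma\in F_2}\bigl(\mu(\sigma)-t\bigr)
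 -\tfrac12\bigl(f-|F_2|\bigr)+O(\mathcal E).
\]
Let $f_*\le f$ count the members of $F_2$ with $\mu(\sigma)\ge t$.
These contribute at most $\sum_{s=t}^{q-1}N_s(H)$ to the sum, and each
other member contributes at most $-1$. By Lemma~\ref{lem:one-scale},
$N_s(H)=O(\mathcal E)$ for $s>t$. Therefore
\begin{equation}\label{eq:master}
 s_r(F)-tf\le N_t(H)-\tfrac12(f-f_*)+O(\mathcal E).
\end{equation}
The same lemma and \eqref{eq:lipschitz} give
$N_t(H)\le\varphi_t(r)+O(\mathcal E)$, which proves the inequality.

For sharpness, take $H$ from Lemma~\ref{lem:construction} with $s=t$
and $x=r$, and let $F=\{\sigma:\mu(\sigma)\ge t+1\}$. By
\eqref{eq:schur}, $s_r(F)-t|F|\ge|F|\ge\varphi_t(r)-O(r)$.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{thm:main}}}]
Since $S_q^{\sh}\le S_q$, it suffices to bound $S_q$ from above and
$S_q^{\sh}$ from below.

\medskip\noindent\emph{The upper bound.}
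For $t=q$, use $s_r(F)\le\tr M_F=qf$. For $t=1$, use
Theorem~\ref{thm:inequalities}. Suppose that $2\le t\le q-1$. Let
$|F|=f$, and take $H$ and $f_*$ as in \eqref{eq:master}. Then
$f_*\le N_{t-1}(H)$. Apply Lemma~\ref{lem:two-scales} with $n=r'$, and
recall that $f=\varphi_{t-1}(\kappa)$. We obtain
\begin{equation}\label{eq:trade-off}
 s_r(F)-tf\le\varphi_t(r'-u)
 -\tfrac12\max\bigl\{\varphi_{t-1}(\kappa)-\varphi_{t-1}(u)-r'\Theta,\,0\bigr\}
 +O(\mathcal E).
\end{equation}
If the maximum exceeds $2\varphi_t(r')$, then
$s_r(F)-tf\le O(\mathcal E)$, and the required bound holds. Otherwise,
since $\varphi_t(r')=O(r\Theta)$, we have
$\varphi_{t-1}(\kappa)-\varphi_{t-1}(u)\le O(r\Theta)$.
Superadditivity then gives
\[
 \max\{\kappa-u,0\}=O\bigl((r\Theta)^{(t-1)/t}\bigr)
 =O\bigl(r^{1-1/t+1/(t+1)}\bigr).
\]
By \eqref{eq:lipschitz},
$\varphi_t(r'-u)\le\varphi_t(r-\kappa)+O(\mathcal E)$. Substitution in
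\eqref{eq:trade-off} proves the upper bound.

\medskip\noindent\emph{The lower bound.}
By Lemma~\ref{lem:compression} and \eqref{eq:schur}, it is enough to
find families $F,H$ with $|F|=f$, $|H|\le r$, and
\begin{equation}\label{eq:lower}
 \inc(F,H)\ge tf+\varphi_t(r-\kappa)-O(r).
\end{equation}

If $t<q$, Lemma~\ref{lem:construction} with $s=t$ and $x=r-\kappa$
gives a family $H^{(1)}$ and $f_1$ sets of size $q$ that each contain
at least $t+1$ of its members, where
\[
 \varphi_t(r-\kappa)-O(r)\le f_1\le\varphi_t(r)\le f.
\]
If $t=q$, put $H^{(1)}=\varnothing$ and $f_1=0$.

Suppose that $t\ge2$. Apply Lemma~\ref{lem:construction} with $s=t-1$
and $x=\kappa$ on a disjoint set of vertices. It gives a family
$H^{(2)}$ and at least $f-O(r)$ sets of size $q$ that each contain at
least $t$ of its members. Put $H=H^{(1)}\cup H^{(2)}$, so that
$|H|\le r$. Form $F$ from the $f_1$ sets of the first kind and as many
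sets of the second kind as are available, up to a total of $f$. Fill
the remaining $O(r)$ places arbitrarily. Then
$\inc(F,H)\ge tf+f_1-O(r)$, which gives \eqref{eq:lower}.

If $t=1$, the family $H=H^{(1)}$ has $r\ge1$ members. Complete the
$f_1$ sets to a family of size $f$ by adjoining new vertices, one at a
time, to a fixed member of $H$. Then $\inc(F,H)\ge f+f_1$, and
\eqref{eq:lower} follows again.
\end{proof}

\end{document}
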